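# Three Wave Numbers at One Driving Frequency in Viscous Magnetic Fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The parametric excitation of surface waves on a viscous magnetic fluid in a normal field is studied analytically for an annular geometry. We prove that three different wave numbers can become unstable together under a single driving frequency. For weak damping, this is possible precisely when their square roots satisfy the triangle inequality. In particular, we construct standing waves of the full nonlinear equations which contain the three wave numbers with arbitrarily prescribed amplitude ratios.

## I. Introduction

Magnetic fluids allow the restoring force of a free surface to be tuned from outside. A normal magnetic field weakens this force, and at a critical value $B_c$ the flat surface gives way to the Rosensweig pattern [1]. For a deep inviscid layer the dispersion relation is non-monotonic between $0.93\,B_c$ and $B_c$. Mahr, Groisman and Rehberg [2] detected two wave numbers at one frequency in an annular channel. They suggested exciting three wave numbers parametrically with one frequency and studying their nonlinear interaction.

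The dispersion relation has since been calculated for arbitrary depth and viscosity [3] and measured further [4]. Raitt and Riecke [5] found neutral curves with up to three minima, and domains of different wave number, in Ginzburg–Landau equations. Müller [6] developed the linear stability theory of the vibrated viscous layer. Experiments have shown domains [7], twin peaks [8] and rhombic patterns [9], all attributed to two competing wave numbers. Waves with three or more modes have been constructed rigorously for a different problem, steady inviscid flow with vorticity [10,11].

We know of no derivation of a threefold onset, or of the resulting nonlinear waves, from the hydrodynamic equations of a magnetic fluid. Both are given here. The admissible triples are classified, and for the smallest triple we obtain an explicit viscosity range which includes the fluid used in [2].

## II. Setup and Procedure

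We consider two-dimensional motion of a deep fluid with density $\rho$, surface tension $\sigma$, kinematic viscosity $\nu_0$ and constant relative permeability $\mu>1$. The annulus is represented by periodic boundary conditions with period $2\pi R$. The container vibrates vertically with angular frequency $2\omega$ and acceleration amplitude $a_0$. We call $(R,\omega,B,a_0)$ a *setting*.

With $R$ and $1/\omega$ as units, the parameters are

$$
g=\frac{g_0}{R\omega^2},\quad b=\frac{\mu_0\mu(\mu-1)^2H^2}{(\mu+1)\rho R^2\omega^2},\quad c=\frac{\sigma}{\rho R^3\omega^2},\quad \nu=\frac{\nu_0}{R^2\omega},\quad a=\frac{a_0}{R\omega^2}.
$$

Here $g_0$ is gravity and $H$ is the undisturbed field in the fluid, so that $(B/B_c)^2=b/(2\sqrt{gc})$. The fluid is characterized by

$$
\theta=\frac{\mu-1}{\mu+1},\qquad \bar\nu=\nu g^{1/4}c^{-3/4}=\nu_0\,(g_0\rho^3/\sigma^3)^{1/4}.
$$

Any positive $g,b,c,\nu,a$ with the correct $\bar\nu$ correspond to exactly one setting. The data given in [2] for EMG 909 yield $\bar\nu=0.0286$.

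The fluid occupies $z<\eta(x,t)$ and is at rest far below the surface. It obeys

$$
\mathbf v_t+\mathbf v\cdot\nabla\mathbf v=-\nabla\Pi+\nu\Delta\mathbf v,\qquad \nabla\cdot\mathbf v=0 .\tag{1}
$$

At the surface, with $\mathbf N=(-\eta_x,1)$ and rate of strain $\mathsf e$,

$$
\eta_t=\mathbf v\cdot\mathbf N,\qquad(\Pi-2\nu\mathsf e)\mathbf N=P\mathbf N,\tag{2}
$$

$$
P=(g+a\cos2t)\eta-c\,\partial_x\frac{\eta_x}{\sqrt{1+\eta_x^2}}-b\mathcal M(\eta).\tag{3}
$$

The term $b\mathcal M$ is the scaled magnetic traction $\frac12\mu_0(\mu-1)(\mu H_n^2+H_t^2)$ [1]. Let $G(\eta)$ be the Dirichlet–Neumann operator of the fluid domain, with $G(0)=\Lambda=|\partial_x|$. Let $\varphi$ be the surface value of the perturbation of the magnetic potential in the fluid. The magnetostatic jump conditions give

$$
[\mu G(\eta)+G(-\eta)]\varphi=(\mu-1)G(-\eta)\eta,\qquad
\mathcal M=\frac{(1+G(\eta)\varphi)^2+\mu^{-1}(\eta_x+\varphi_x)^2}{2\theta(1+\eta_x^2)} .\tag{4}
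$$

To first order, $\mathcal M=\text{const}+\Lambda\eta$.

### The linear problem

For a mode number $n\ge1$ put

$$
w=W(n)=gn-bn^2+cn^3,\qquad\lambda=\nu n^2,\qquad F=an/2 .
$$

The polynomial $W$ is the inviscid dispersion relation, and $w>0$ for $B<B_c$. Insert $\eta=\cos nx\sum_{l\ \rm odd}\eta_le^{(s+il)t}$ with $|{\rm Im}\,s|\le1$ into the linearized equations. This gives the known recursion [6,12]

$$
D(s+il)\eta_l+F(\eta_{l-2}+\eta_{l+2})=0,\tag{5}
$$

$$
D(p)=w+(p+2\lambda)^2-4\lambda^2q=w+p^2+\frac{4\lambda pq}{q+1},\qquad q=\sqrt{1+p/\lambda}.
$$

An additional surface pressure with coefficients $P_l$ adds $nP_l$ to the left side of (5). Harmonic solutions correspond to $s=i$.

We call the mode *stable* if (5) has no nonzero square-summable solution with ${\rm Re}\,s\ge0$. It has its *onset* at $F_*$ if three conditions hold:

- It is stable for $F<F_*$.
- It grows for $F$ slightly above $F_*$.
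- At $F_*$, the solutions with ${\rm Re}\,s\ge0$ are the multiples of one real solution $\zeta(t)=\sum\zeta_le^{ilt}$ with $s=0$.

For ${\rm Re}\,p\ge0$ we have $|q|\ge1$ and ${\rm Re}\,q>0$, so ${\rm Re}(D/p)>0$ for $p\ne0$. Since $D(0)=w$, the function $D$ has no zeros in this half-plane. On the imaginary axis write $r={\rm Re}\,q\geq1$. Then $|\tau|=2\lambda r\sqrt{r^2-1}$ and

$$
D(i\tau)=w-m\tau^2+i\gamma\tau,\qquad m=1+\frac1{r^2(r+1)},\qquad\gamma=4\lambda-\frac{2\lambda}r .\tag{6}
$$

Thus $1\le m\le3/2$ and $2\lambda\le\gamma\le4\lambda$. If $|\tau|\ge7\lambda$, then $r\ge2$, so $m\le13/12$ and $\gamma\ge3\lambda$. The quantity $(m-1)\tau^2=4\lambda^2(r-1)$ increases with $|\tau|$. Hence ${\rm Re}\,D(i\tau)$ has one positive zero $\tau_0$, and $\tau_0^2\ge2w/3$.

**Lemma 1.** *Put $\kappa_l(s)=F^2/|D(s+il)D(s+il+2i)|$. The mode is stable if $\sup_l\kappa_l<1/4$ on the imaginary axis, or if $\sum_l\kappa_l<1$ there. In particular, it is stable if*

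$$
4F^2<\min(|\tau_0^2-1|,2)\,\min(\sqrt2\lambda\tau_0,\tau_0^2).\tag{7}
$$

*Proof.* Both $\sup\kappa_l$ and $\sum\kappa_l$ are subharmonic, have period $2i$, and vanish as ${\rm Re}\,s\to\infty$. Either hypothesis therefore extends to ${\rm Re}\,s\ge0$. With $\xi_l=|D(s+il)|^{1/2}|\eta_l|$, Eq. (5) gives

$$
\sum\xi_l^2\le2\sum\sqrt{\kappa_l}\,\xi_l\xi_{l+2}.
$$

The right side is at most $2\sup\sqrt{\kappa_l}\sum\xi_l^2$. It is also at most $(\sum\kappa_l)^{1/2}\sum\xi_l^2$, because splitting $l$ modulo 4 shows that $\sum\xi_l^2\xi_{l+2}^2\le\frac14(\sum\xi_l^2)^2$. In both cases $\xi=0$.

By (6),

$$
|D(i\tau)|\ge|\tau_0^2-\tau^2+2i\lambda\tau|\ge\min(\sqrt2\lambda\tau_0,\tau_0^2).
$$

If $\tau$ and $\tau+2$ have opposite signs, their squares lie on either side of 1. Otherwise their squares differ by at least 4. So one of the two squares differs from $\tau_0^2$ by at least $\min(|\tau_0^2-1|,2)$. Thus (7) implies $\sup\kappa_l<1/4$. ∎

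**Lemma 2.** *Let $\lambda\le1/16$, $F_*\ge13\lambda/3$ and $F_*^2<6\lambda/5$. There is a value $w$, analytic in $(\lambda,F_*)$, for which the mode has its onset at $F_*$. With $r_0=(2\lambda)^{-1/2}$,*

$$
w=1+\lambda X+\sqrt{F_*^2-\lambda^2Y^2},\quad -0.16\le X\le\frac2{r_0+1},\quad3.98-\frac2{r_0}\le Y\le4.02.\tag{8}
$$

*With the normalization $|\zeta_1|=1$, one has $\sum_{l\ge3}|\zeta_l|^2<0.002$ and $\sum_l\zeta_l^2\ne0$.*

*Proof.* Let $0.9\le w\le4/3$ and $F^2\le6\lambda/5$, so that $F<0.274$. As in [13], we use the continued fraction

$$
E(p)=D(p)-F^2/E(p+2i).
$$

We have $D'=2p+4\lambda-2\lambda/q$. For ${\rm Re}\,p\ge0$ and ${\rm Im}\,p\ge2$, also $|D-p^2|\le\frac{11}{24}|p|^2$. Induction on the truncations gives $|E|\ge|p|^2/2$ and $|E'|\le9|p|/4$ in this region, and the recursion is a contraction there.

It follows that $|E'-D'|\le\frac98F^2\le1.35\lambda$ in the closed first quadrant. There ${\rm Re}(1/q)\le1$ and ${\rm Im}(1/q)\le0$, so

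$$
{\rm Re}\,E'>0,\qquad{\rm Im}\,E'\ge2\,{\rm Im}\,p-0.09 .
$$

Let $Q(s)$ be the mean of $E'$ on the segment from $i$ to $i+s$. Then $Q(s)$ lies in the open first quadrant whenever ${\rm Re}\,s\ge0$ and $|{\rm Im}\,s|\le1$.

Next consider $E_0=E(i)=D(i)+T$, where $T=-F^2/E(3i)$. From ${\rm Re}\,E(3i)\le-7.6$ and $|{\rm Im}\,E(3i)|\le0.76$ we get

$$
0\le{\rm Re}\,T\le0.16\lambda,\qquad|{\rm Im}\,T|\le0.02\lambda .
$$

At $\tau=1$ we have $r>r_0$. So (6) gives $E_0=w-1-\lambda X+i\lambda Y$, with $X,Y$ bounded as in (8). Differentiating the recursion gives $|\partial_wE_0-1|<0.01$ and $|\partial_FE_0|<1$.

For $F=F_*$ we have $0<{\rm Im}\,E_0<0.93F_*$. The function ${\rm Re}\,E_0-[F_*^2-({\rm Im}\,E_0)^2]^{1/2}$ therefore has positive $w$-derivative. It is negative at $w=0.9$ and positive at $w=4/3$. Its zero defines $w$ and proves (8).

Fix this $w$. At $F_*$ we have $|E_0|=F_*$ and ${\rm Re}\,E_0>0.37F_*$. Since $|T|<0.04F_*$, the point $E_0$ lies in the open first quadrant for all $F\le F_*$. Moreover, $|E_0|-F$ decreases strictly with $F$.

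The equations (5) with $|l|\ge3$ are diagonally dominant. Their unique decaying solution is $\eta_{l+2}=-F\eta_l/E(s+il+2i)$ for $l\ge1$, and likewise for negative $l$. The two remaining equations require

$$
E(i+s)\,\overline{E(i+\bar s)}=F^2 .
$$

For $F\le F_*$ put $\beta=E_0/Q(s)$ and $\tilde\beta=\overline{E_0/Q(\bar s)}$. Both have positive real part, and the condition becomes

$$
(1+s/\beta)(1+s/\tilde\beta)=F^2/|E_0|^2 .
$$

Freeze $\beta,\tilde\beta$ and regard this as a quadratic equation for $s$. If the right side is 1, the roots are $0$ and $-\beta-\tilde\beta$. If it lies in $[0,1)$, then $s=0$ is not a root. Neither is any other imaginary $s$, because both factors then lie in the upper half-plane or both in the lower one. The roots start at $-\beta,-\tilde\beta$ and hence stay in the left half-plane.

This proves stability below $F_*$ and uniqueness of $s=0$ at $F_*$. Slightly above $F_*$, the function $|E(i+s)|^2-F^2$ is negative at $s=0$ and positive for large real $s$, so the mode grows.

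At onset, $E_0\zeta_1+F_*\bar\zeta_1=0$ gives $\zeta_1^2=-\bar E_0/F_*$, so ${\rm Re}\,\zeta_1^2<-0.37$. The ratios $|\zeta_{l+2}/\zeta_l|$ are at most $0.274/7.6$. The last two claims follow. ∎

### The nonlinear problem

We seek solutions with period $2\pi$ in $t$ and with $\eta$ even in $x$. Following [14], the surface is flattened by

$$
z=y+h,\qquad h=\sum\eta_{nl}\,e^{|n|y}e^{i(nx+lt)},\qquad y<0 .
$$

Write $\mathbf v=(\psi_z,-\psi_x)$, and let $\Psi(x,y,t)$ be $\psi$ in the new coordinates. It is odd in $x$. The kinematic condition becomes linear:

$$
l\,\eta_{nl}=-n\Psi_{nl}(0).\tag{9}
$$

For $n\neq0$ and $\chi\in H^2(-\infty,0)$ define

$$
\|\chi\|_{nl}^2=\int|\chi''|^2+(n^2+|l|)(|\chi'|^2+n^2|\chi|^2)\,dy .
$$

The usual trace inequality gives, with $C$ independent of $n,l$,

$$
|n|^{3/2}\|\chi\|_\infty+|n|^{1/2}\|\chi'\|_\infty\le C\|\chi\|_{nl}.\tag{10}
$$

Let $\varpi_{nl}=(1+|n|)^2e^{|n|+|l|}$. The space $\mathcal X$ consists of the real pairs $U=(\Psi,\eta)$ with the stated parities which have no $n=0$ terms, satisfy (9), and have finite norm

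$$
\|U\|=\sum\varpi_{nl}\big(\|\Psi_{nl}\|_{nl}+|n|^{3/2}|\eta_{nl}|\big).
$$

The space $\mathcal Y$ consists of families of functionals $f_{nl}$ with the corresponding symmetries and with $\sum\varpi_{nl}\|f_{nl}\|_{nl}^*<\infty$.

Let $\mathbf u$ be the velocity field whose flattened stream function is $\Phi=\chi(y)e^{-i(nx+lt)}$. We define $\mathcal F(U)_{nl}(\chi)$ as the average over $x$ and $t$ of

$$
\int_{-\infty}^{\eta}\big[(\mathbf v_t+\mathbf v\cdot\nabla\mathbf v)\cdot\mathbf u+2\nu\,\mathsf e(\mathbf v):\mathsf e(\mathbf u)\big]dz-P\,\Phi_x|_{y=0}.\tag{11}
$$

Then $\mathcal F=0$ is the weak form of (1)–(3).

**Lemma 3.** *Near $U=0$, the map $\mathcal F:\mathcal X\to\mathcal Y$ is analytic in $U$ and in the parameters. Its linearization $L$ at $U=0$ is Fredholm of index zero. Small zeros of $\mathcal F$ are smooth solutions of (1)–(4).*

*Proof. Analyticity.* Let $\mathcal W^k$ be the space with norm $\sum\varpi_{nl}\|f_{nl}\|_{L^k(dy)}$. The weight is submultiplicative. So $\mathcal W^\infty$ is an algebra acting on each $\mathcal W^k$, and $\mathcal W^2\cdot\mathcal W^2\subset\mathcal W^1$. By (9) and (10), with norms bounded by $C\|U\|$,

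$$
\nabla\Psi,\ \nabla h,\ h_t\in\mathcal W^\infty,\qquad\nabla^2\Psi,\ \nabla^2h,\ \nabla h_t\in\mathcal W^2 .
$$

After flattening, every bulk term of (11) is an analytic function $K(\nabla h)$ times one of the following products:

- $(\nabla^2\Psi$ or $\nabla^2h\,\nabla\Psi)\,(\nabla^2\Phi$ or $\nabla^2h\,\nabla\Phi)$;
- $(\nabla\Psi$ or $h_t)\,(\nabla^2\Psi$ or $\nabla^2h\,\nabla\Psi)\,\nabla\Phi$;
- $\nabla h_t\,\nabla\Psi\,\nabla\Phi$;
- $\nabla\Psi_t\,\nabla\Phi$.

The first three types are bounded in $\mathcal Y$, because $\|\chi\|_{nl}$ controls $\nabla^2\Phi$ in $L^2$ and $\nabla\Phi$ in $L^2\cap L^\infty$.

In the last type, let $\Psi$ carry the frequency $l_1$ and $K$ the frequency $l_2=l-l_1$. We use $|l_1|\le|l_1|^{1/2}(|l|^{1/2}+|l_2|^{1/2})$. The factors $|l_1|^{1/2}$ and $|l|^{1/2}$ are absorbed by the norms of $\Psi$ and $\chi$. For the remaining factor, note that $2|l|^{1/2}|n|\le|l||n|^{1/2}+|n|^{3/2}$. By (9) and (10), $\nabla h$, and hence $K$, therefore lies in the algebra $\mathcal W^\infty$ with the extra weight $(1+|l|)^{1/2}$.

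By (10), the surface term requires $\sum\varpi_{nl}|n|^{-1/2}|P_{nl}|<\infty$. The curvature satisfies this, since $\eta_x$ lies in the algebra with weight $\varpi_{nl}(1+|n|)^{1/2}$.

For the magnetic term let $H_1^k$ have the squared norm $\sum e^{2|n|}(1+n^2)^k|f_n|^2$. By [15, Theorem 1.2], $\eta\mapsto G(\eta)$ is analytic from a neighbourhood of zero in $H_1^{7/2}$ to the bounded operators $H_1^{7/2}\to H_1^{5/2}$. The operator on the left of (4) is a small perturbation of $(\mu+1)\Lambda$ on functions of zero mean. So $\mathcal M:H_1^{7/2}\to H_1^{5/2}$ is analytic. Its power series extends to time Fourier series that are absolutely summable with weight $e^{|l|}$. The Cauchy–Schwarz inequality in $n$ then gives the required bound.

*Fredholm property.* Let $L_0$ be $L$ with $g=b=a=0$. Its components are

$$
\int il(\Psi'\chi'+n^2\Psi\chi)+\nu\big[4n^2\Psi'\chi'+(\Psi''+n^2\Psi)(\chi''+n^2\chi)\big]dy+icn^3\eta\,\chi(0).
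$$

For $l\ne0$, eliminate $\eta$ by (9) and put $\chi=\bar\Psi$. By Korn's inequality, the real part controls $\|\Psi\|_{n0}^2$. This already controls $\|\Psi\|_{nl}^2$ if $|l|\le|n|$. If $|l|>|n|$, we use the imaginary part,

$$
l\int(|\Psi'|^2+n^2|\Psi|^2)\,dy-cn^4|\Psi(0)|^2/l .
$$

Its last term is $O(\|\Psi\|_{n0}^2)$ by (10). The Lax–Milgram theorem thus gives a unique solution of $(L_0U)_{nl}=f_{nl}$, with $\|\Psi\|_{nl}\le C\|f_{nl}\|^*_{nl}$. For $l=0$ the same argument applies on the subspace $\Psi(0)=\chi(0)=0$.

The bound on $|n|^{3/2}|\eta|$ follows from (9) and (10) if $|l|>|n|$. Otherwise it follows from the test function $\chi=e^{|n|y}$, which also determines $\eta$ when $l=0$. Hence $L_0$ is an isomorphism.

The contribution of $\eta_{nl}$ to $L-L_0$ is bounded by $C|n|^{1/2}|\eta_{nl}|$. By (9) and (10), this is at most $C/\max(|n|,|l|)$ times the norm of that component. So $L-L_0$ is compact.

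*Regularity.* Test functions even in $x$ satisfy (11) by symmetry. The weights make $U$ smooth in $x$ and $t$. The interior equation expresses $\partial_y^4\Psi$ through terms with fewer $y$-derivatives, so $\Psi$ is smooth in $y$ by induction. The pressure and the stress condition are recovered from (11) by integration by parts. ∎

## III. Results

Let $n_1<n_2<n_3$ be positive integers. We write

$$
e_1=n_1+n_2+n_3,\qquad e_2=n_1n_2+n_1n_3+n_2n_3,\qquad e_3=n_1n_2n_3,
$$

and $\ell=\sqrt{\sigma/\rho g_0}$ for the capillary length.

**Theorem 1.** *(a) Suppose that*

$$
\sqrt{n_3}<\sqrt{n_1}+\sqrt{n_2}.\tag{12}
$$

*There is $\bar\nu_*>0$ such that every fluid with $0<\bar\nu<\bar\nu_*$ has a setting, with $B<B_c$, at which the modes $n_1,n_2,n_3$ have their onset together. All other modes are stable up to and including this vibration amplitude. The middle mode lies on the descending branch, $W'(n_2)<0$. As $\bar\nu\to0$,*

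$$
\frac R\ell\to\sqrt{e_2},\qquad\frac{\omega^2\ell}{g_0}\to\frac{e_3}{e_2^{3/2}},\qquad\frac B{B_c}\to\Big(\frac{e_1^2}{4e_2}\Big)^{1/4}.\tag{13}
$$

*(b) For the triple $(1,2,3)$ one can take $\bar\nu_*=0.029$.*

*(c) Conversely, let $(g,b,c)$ range over a compact set on which $g,c>0$ and $0\le b<2\sqrt{gc}$, and let $a/\nu$ be bounded. For small $\nu$, at most three modes fail to be stable. If three do, they satisfy (12).*

*Proof.* (a) Take $a=\frac{26}3n_3\nu$ with $\nu n_3^2\le1/16$. Lemma 2 applies to each $n_j$ and supplies values $w_j(\nu)=1+O(\nu)$. The three linear equations $W(n_j)=w_j$ have a Vandermonde matrix, so they determine $g,b,c$ analytically in $\nu$.

As $\nu\to0$, the polynomial $W-1$ tends to $(n-n_1)(n-n_2)(n-n_3)/e_3$. Hence

$$
(g,b,c)\to(e_2,e_1,1)/e_3 .
$$

This gives (13) and $W'(n_2)<0$. By Heron's formula, $4e_2-e_1^2>0$ is equivalent to (12). Thus $B<B_c$ for small $\nu$.

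It follows that $\tau_0^2\ge C^{-1}n^3$, uniformly in $n$. For fixed $n$ we have $m\to1$, so $\tau_0^2$ tends to the limit of $W(n)$. This limit differs from 1 unless $n$ is one of the $n_j$. For all other modes the right side of (7) therefore exceeds $C^{-1}\nu n^2$, while the left side is $O(\nu^2n^2)$. These modes are stable for small $\nu$.

Finally, $\nu g^{1/4}c^{-3/4}$ is analytic in $\nu$ and comparable to $\nu$. It therefore crosses every sufficiently small $\bar\nu$. We denote a crossing point by $\nu_*$.

(b) Here $F=13\nu n$ and $\nu\le1/144$. Write $w_j=1+\nu d_j$. Equation (8) with $r_0\ge\sqrt{72}/j$ gives

$$
12\le d_1\le13,\qquad19.5\le d_2\le23.5,\qquad13\le d_3\le31 .
$$

Interpolation then yields

$$
\begin{aligned}
g&=3w_1-\tfrac32w_2+\tfrac13w_3\ge\tfrac{11}6, & c&=\tfrac12(w_1-w_2+\tfrac13w_3)\in[0.14,0.18],\\
W(4)&=4w_1-6w_2+4w_3\in[1.71,2.41], & W(5)&=15w_1-20w_2+10w_3\ge3.88 .
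\end{aligned}
$$

Also $W'(2)=\frac12w_2+\frac13w_3-w_1<0$, which implies $b>0$. We have $B<B_c$ because

$$
4gc-b^2=2cw_2-\tfrac14(w_1-\tfrac13w_3)^2>0.28-0.14 .
$$

For $n\ge6$,

$$
\frac{W(n)}n=\frac{w_3}3+(n-3)\Big[\frac{w_3}3-\frac{w_2}2+c(n-2)\Big]\ge\frac13+0.31(n-3)\ge\frac n5 .
$$

For $n=5$, the bound $\tau_0^2\ge2w/3$ gives $\tau_0>7\lambda$, and hence $\tau_0^2\ge12w/13$. Thus $\tau_0^2\ge\max(3.5,n^2/8)$ for all $n\ge5$. The right side of (7) is then at least $\min(5.2\lambda,n^2/4)$. The left side is $676\nu\lambda\le\min(4.7\lambda,0.04n^2)$. These modes are stable.

For $n=4$ we use the sum in Lemma 1. Here $\lambda\le1/9$ and $F=52\nu$, so (6) gives

$$
|D(i\tau)|\ge\begin{cases}0.62,&|\tau|\le1,\\48\nu,&|\tau|\ge1,\\\tau^2-2.41,&|\tau|\ge2.\end{cases}
$$

By symmetry take $0\le{\rm Im}\,s\le1$. Then

$$
\kappa_{-1}\le\frac{F^2}{0.62\cdot48\nu}<0.64,\quad\kappa_1\le\frac{F^2}{6.59\cdot48\nu}<0.06,\quad\kappa_{-3}\le\frac{F^2}{0.62\cdot1.59}<0.14 .
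$$

The remaining terms sum to at most $F^2\sum_{k\ge2}[(k^2-2.41)((k+2)^2-2.41)]^{-1}<0.01$. The total is below 1, so this mode is stable too.

At $\nu=1/144$ we have $\nu g^{1/4}c^{-3/4}\ge(11/6)^{1/4}(0.18)^{-3/4}/144>0.029$. Every $\bar\nu<0.029$ is therefore crossed.

(c) Suppose the claim fails along a sequence with $\nu\to0$ and convergent $(g,b,c)$. By the estimate in (a), all modes are eventually stable except the roots of the limiting cubic $W-1$. There are at most three of these. If there are three, then $g:b:c=e_2:e_1:1$, and $b^2<4gc$ is (12). This is a contradiction. ∎

Part (b) includes EMG 909. To lowest order in the viscosity, (13) gives a radius of 5.4 mm, a driving frequency of 10 Hz and $B=0.95\,B_c$ for this fluid.

We now turn to finite amplitudes. Let $\zeta_j(t)=\sum\zeta_{j,l}e^{ilt}$ be the neutral solution of mode $n_j$. By Lemma 2, more than 99.8% of its mean square lies at the frequency $\omega$.

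**Theorem 2.** *Take a fluid and a triple as in Theorem 1(a) or (b), and any nonzero real numbers $A_1,A_2,A_3$. For every small $\varepsilon$ there is a setting at which (1)–(4) have a smooth solution, of twice the driving period, with*

$$
\eta=\varepsilon\sum_{j=1}^3A_j\,\zeta_j(t)\cos n_jx+o(\varepsilon).\tag{14}
$$

*The setting tends to that of Theorem 1 as $\varepsilon\to0$.*

*Proof.* We extend the Crandall–Rabinowitz argument [16] to three parameters. As in [10,11], each mode is assigned its own parameter, here the components of $\mathbf w=(W(n_1),W(n_2),W(n_3))$. At first we keep $\nu$ near $\nu_*$ and $a=\frac{26}3n_3\nu$.

Elements of $\ker L$ solve (5) with $s=0$ or $s=i$. By Theorem 1, the kernel is three-dimensional. Let $U_A$ be the kernel element with surface $\sum A_j\zeta_j\cos n_jx$, and let $V$ range over the complement

$$
{\rm Re}(\bar\zeta_{j,1}\eta_{n_j1})=0,\qquad j=1,2,3 .
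$$

The map $\varepsilon^{-1}\mathcal F(\varepsilon(U_A+V))$ is analytic, also at $\varepsilon=0$. There its derivative with respect to $(V,\mathbf w)$ is

$$
(\delta V,\delta\mathbf w)\mapsto L\,\delta V+(\partial_{\mathbf w}L\cdot\delta\mathbf w)U_A .\tag{15}
$$

Suppose that (15) vanishes. Its second term is a surface pressure. So mode $n_j$ of $\delta V$ solves (5) with the source $-A_j\,\delta w_j\,\zeta_{j,l}$. The matrix of (5) is symmetric, and multiplying by $\zeta_{j,l}$ and summing gives

$$
A_j\,\delta w_j\sum_l\zeta_{j,l}^2=0 .
$$

By Lemma 2, $\delta\mathbf w=0$, and then $\delta V=0$. By Lemma 3, the map (15) has index zero, so it is an isomorphism.

The implicit function theorem gives $V$ and $\mathbf w$, analytic in $(\varepsilon,A,\nu)$, with $V=O(\varepsilon)$. The shift $t\to t+\pi$ reverses $U_A$ and preserves the complement. By uniqueness, $\mathbf w$ is even in $\varepsilon$.

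It remains to match the given fluid. At $\varepsilon=0$, the function $\nu g^{1/4}c^{-3/4}-\bar\nu$ changes sign at its isolated zero $\nu_*$. For small $\varepsilon$ it therefore has a zero $\nu(\varepsilon)$ with $\nu(\varepsilon)\to\nu_*$. This fixes the setting and proves (14). ∎

Theorem 2 alone does not exclude that these waves need exactly tuned settings. The nonlinear interaction decides this question.

**Theorem 3.** *Consider the triple $(1,2,3)$. Exclude finitely many values of $\bar\nu<0.029$ and, for each remaining $\bar\nu$, at most six values of $\mu$. Then, for $A$ outside the zero set of a nonzero polynomial, the waves (14) with small $\varepsilon\ne0$ persist under all sufficiently small changes of the setting.*

*Proof.* Expanding the solution of Theorem 2 at fixed $\nu$ gives

$$
W(n_j)=w_j(\nu)+\varepsilon^2\,\Gamma_j(A)/A_j+O(\varepsilon^4),
$$

where the $\Gamma_j$ are cubic forms. Let $J(A)$ be the Jacobian determinant of $A\mapsto(\Gamma_j/A_j)$.

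If $J(A)\neq0$, then $\partial_A\mathbf w$ is invertible for small $\varepsilon\ne0$. A null vector of $\partial_U\mathcal F$ at the solution would be tangent to the family of Theorem 2 with $\delta\mathbf w=0$, so it must vanish. Since the index is zero, $\partial_U\mathcal F$ is invertible and the wave persists. It thus suffices to show that $J\not\equiv0$ at $\nu_*$.

At $A_3=0$, conservation of wave number gives

$$
\Gamma_j/A_j=M_{j1}A_1^2+M_{j2}A_2^2\quad(j=1,2),\qquad\Gamma_3=\alpha A_1^3+\alpha'A_1A_2^2 .
$$

Hence, as $A_3\to0$,

$$
J=-4A_1A_2A_3^{-2}(\alpha A_1^3+\alpha'A_1A_2^2)\det M+O(A_3^{-1}).
$$

We need $\alpha\det M\ne0$.

At fixed $b$, the permeability enters only through $\mathcal M$. The first-order term of $G(\eta)$ is $G_1f=-(\eta f_x)_x-\Lambda(\eta\Lambda f)$ [17]. With $\xi=\Lambda^{-1}G_1\eta$, Eq. (4) gives

$$
\varphi=\theta\eta-\theta(1+\theta)\xi+\dots,
$$

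$$
G(\eta)\varphi/\theta=\Lambda\eta-\theta G_1\eta+G_2\eta-(1-\theta^2)G_1\xi+\dots,
$$

where $G_2$ is the second-order term of $G$. Therefore

$$
\mathcal M=\text{const}+\Lambda\eta+\theta\mathcal M_2+\mathcal M_3^0+\theta^2\mathcal M_3+O(\eta^4),
$$

where $\mathcal M_3^0$ is cubic and independent of $\theta$, and

$$
\mathcal M_2=-G_1\eta+\tfrac12[(\Lambda\eta)^2-\eta_x^2],\qquad\mathcal M_3=G_1\xi+\eta_x\xi_x-\Lambda\eta\,\Lambda\xi .
$$

So $\Gamma_j$ is at most quadratic in $\theta$. Its $\theta^2$-part comes from $\mathcal M_3$ and from applying $\mathcal M_2$ twice. It involves the flow only through the linear response (5), and we can evaluate it as $\nu\to0$.

In this limit $b=1$, $W(1)=W(2)=W(3)=1$ and $W(4)=2$. On even harmonics, (5) is diagonally dominant, and its inverse tends to multiplication by $1/(W(n)-l^2)$. We denote this multiplier by $K$ for $n\le3$ and by $K_4$ for $n=4$. Furthermore,

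$$
\zeta_j\to ie^{-i\phi_j/2}e^{it}+\text{c.c.},\qquad\sin\phi_j=4j/13,\quad 0<\phi_j<\pi/2 .
$$

For $\eta=\sum a_n\cos nx$, the coefficient of $\cos nx$ in $\mathcal M_2$ is

$$
\tfrac12\sum_{k+k'=n}kk'a_ka_{k'}+n\sum_kk\,a_ka_{n+k}.
$$

Take $\eta=a_1\cos x+a_2\cos2x$ with $a_j=A_j\zeta_j(t)$. The part of the second-order response proportional to $\theta$ is

$$
K[a_1a_2]\cos x+K[a_1^2]\cos2x+6K[a_1a_2]\cos3x+8K_4[a_2^2]\cos4x .
$$

Also $\mathcal M_3=a_1a_2^2\cos x+a_1^2a_2\cos2x+2a_1a_2^2\cos3x$. The $\theta^2$-parts of the cubic traction on the three modes are therefore

$$
\begin{aligned}
S_1&=a_1K[a_1^2]+13a_2K[a_1a_2]+a_1a_2^2,\\
S_2&=32a_2K_4[a_2^2]+13a_1K[a_1a_2]+a_1^2a_2,\\
S_3&=2a_1K[a_1^2]+\text{terms quadratic in }a_2 .
\end{aligned}
$$

The solvability condition used in Theorem 2 shows that the $\theta^2$-part of $\Gamma_j$ is $j\sum_l\zeta_{j,l}S_{j,l}/\sum_l\zeta_{j,l}^2$. With $\varrho=\cos\phi_2/\cos\phi_1>0$, the $\theta^2$-parts of $M$ and $\alpha$ become

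$$
\begin{pmatrix}\frac53&\frac{32}3+14\varrho\\[3pt]2\big(\frac{32}3+\frac{14}\varrho\big)&32\end{pmatrix}
\qquad\text{and}\qquad\frac{10\cos\frac12(\phi_1+\phi_3)}{\cos\phi_3}.
$$

The determinant is negative, and the second quantity is positive.

Thus $\alpha\det M$ is a polynomial of degree at most six in $\theta$. Its $\theta^6$-coefficient is analytic on $0<\nu\le1/144$ and has a nonzero limit as $\nu\to0$. This coefficient vanishes at only finitely many $\nu$. For every other $\nu$, the polynomial has at most six roots. ∎

## IV. Summary and Conclusion

We have shown that the non-monotonic dispersion of a viscous magnetic fluid lets one driving frequency excite three wave numbers at the primary onset, as proposed in [2]. In a fixed ring with weak damping and comparably weak driving, three is the maximum, and (12) describes all possible triples. The threefold onset continues into exact nonlinear standing waves with arbitrary amplitude ratios. For the triple $(1,2,3)$ the proof covers the viscosity of EMG 909, and for a generic fluid in this range the waves occupy an open set of settings.

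The analysis assumes two-dimensional flow, infinite depth and linear magnetization, and it omits the side walls and the curvature of the channel. The explicit example needs a smaller ring than that of [2]. We have not determined whether the nonlinear waves are stable. That question requires the hydrodynamic part of the cubic coefficients, and it decides whether the waves can be observed without feedback control.
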